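\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Au}{\widetilde{\mathcal{A}}^{\mathrm{unif}}}
\newcommand{\db}{\bar\partial}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ke}{\mathsf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

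\title{Multisummability without proximate orders:\\ a uniqueness criterion and a summation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when finitely many Carleman classes of asymptotic expansions, on nested sectors or star-shaped regions, can be combined into one summation method: an integral of Carleman type must diverge for every way of switching between the levels. The weight sequences are ordered by size but otherwise arbitrary, and critical openings are allowed. Whenever the sum is unique, it is given by an explicit formula. Both facts follow from a theorem on weights that depend on the direction, which also covers a continuum of levels. We prove in addition that Borel--Laplace kernels exist only for sequences admitting a nonzero proximate order.
\end{abstract}

\section{Introduction}

In 2019, J.~Jim\'enez-Garrido, S.~Kamimoto, A.~Lastra and J.~Sanz \cite{JKLS} carried multisummability over from Gevrey classes to classes defined by weight sequences. For sectors with a common bisecting direction their result reads as follows (see Sections~\ref{sPre} and~\ref{sKer} for the terminology).

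\begin{theo}[\cite{JKLS}]\label{tJKLS}
Let $\M_1,\dots,\M_r$ be weight sequences admitting nonzero proximate orders, with indices $2>\om(\M_1)>\dots>\om(\M_r)$. Let $f_j$ have the $\M_j$-asymptotic expansion $\hat f_j$ in a sector bisected by the positive axis and of opening greater than $\pi\om(\M_j)$. Then the function $f_1+\dots+f_r$ is determined by the series $\hat f_1+\dots+\hat f_r$, and it can be recovered from that series by iterated Laplace-like transforms.
\end{theo}

For Gevrey sequences this is the theory of \'Ecalle, Ramis, Malgrange and Balser \cite{Balser,MR}. For $r=1$ it is the $\M$-summability of Lastra, Malek and Sanz \cite{LMS}. The proximate order supplies a holomorphic substitute for $\exp(-z^{-k})$. It plays the same role in the Phragm\'en--Lindel\"of theorem and the Watson lemmas of Jim\'enez-Garrido, Sanz and Schindl \cite{JSS}, which are the starting point of this work.

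Three questions remain. The first is the uniqueness of the sum. For one level it is settled for every weight sequence \cite{Mandelbrojt,JSSinj}, but for several levels we know only of sufficient conditions. In particular, Theorem~\ref{tJKLS} requires distinct indices. This excludes the coexistence of the levels $1$ and $1^+$ of difference equations \cite{Immink}, a case left open in the introduction of \cite{JKLS}. The second question is how to compute the sum. Moment methods require regular weights, even in the wide form recently obtained by Kiro \cite{Kiro}. The third is whether proximate orders are really needed for the kernels of \cite{LMS,JKLS}.

We answer all three. Let $\M_1\ge\dots\ge\M_r$ be any weight sequences, with associated functions $\om_1\le\dots\le\om_r$. Let $G_1\supset\dots\supset G_r$ be sectors, or more generally star-shaped regions, and let $\vartheta_j(t)$ be the opening of $G_j$ at distance $1/t$ from the vertex. For uniform expansions in these regions, we prove that the sum is unique \emph{if and only if}
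\begin{equation}\label{eMain}
\int_1^\infty \om_{j(t)}(t)\,\exp\Big(-\int_1^t\frac{\pi\,ds}{s\,\vartheta_{j(s)}(s)}\Big)\frac{dt}{t}=\infty
\quad\text{for every measurable } j:[1,\infty)\to\{1,\dots,r\}.
\end{equation}
(For regions that reach the directions $\pm\pi$, necessity is understood after a ramification.) Thus one chooses a level at each distance from the vertex and forms the Ahlfors--Carleman integral of the resulting staircase region. No correction is needed for the steps, however many there are. When \eqref{eMain} holds, the sum of $\sum a_nz^n$ is
\begin{equation}\label{eSum}
f(z)=\lim_{\nu\to\infty}\sum_{n=0}^{N_\nu}W_\nu(n)\,a_nz^n\qquad\text{uniformly for small }z>0,
\end{equation}
with explicit factors that depend only on the sequences and the regions. The same formula sums products and derivatives.

Both statements come from Theorem~\ref{tMain}, where the weight varies with the direction, so that a continuum of levels is allowed. The criterion shows that the levels $1$ and $1^+$ can be combined, on regions with a sharp threshold (Example~\ref{xOnePlus}). It also shows that uniqueness at each level is not enough: a series can be Borel summable and $\M$-summable in the same direction, with $\M$ strongly regular, and have two different sums (Example~\ref{xConflict}). Finally, kernels of $\M$-summability exist only if $\M$ admits a nonzero proximate order (Theorem~\ref{tKer}), so they cannot replace \eqref{eSum}.

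Several of our tools are classical. Describing Carleman classes by the decay of $\db F$ is due to Dyn'kin \cite{Dynkin}. Uniqueness theorems for almost holomorphic functions and for cochains appear in \cite{BV,Ilyashenko}. Linear reconstruction in a single quasianalytic class goes back to Carleman \cite{Carleman}. Convergence factors estimated through Lindel\"of's integral were used by Hardy \cite{Hardy} and, for Gevrey multisummable series, by Jurkat \cite{Jurkat}; matrix methods in that setting were characterized by Balser and Beck \cite{BB}. The new ingredient is the recursion \eqref{eRec}, which selects the best level at each scale. If it stops, it yields summation factors. If it never stops, it yields a convergent integral and hence a flat function.

Section~\ref{sPre} introduces the classes. The summation formula is obtained in Section~\ref{sSum}. In Section~\ref{sFlat} we construct flat functions and deduce the general theorem. Section~\ref{sMulti} treats finitely many levels, and Section~\ref{sKer} deals with kernels.

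\section{Preliminaries}\label{sPre}

On the Riemann surface $\mathcal R$ of the logarithm we use the sectors $S(d,\ga)=\{|\arg z-d|<\pi\ga/2\}$, $S_\ga=S(0,\ga)$ and $S(d,\ga,R)=S(d,\ga)\cap\{|z|<R\}$. The letters $C,c$ denote positive constants that may change from line to line, and $A\asymp B$ means $cB\le A\le CB$ for large values of the variable. We write $D$ for a partial derivative of any order $\ge0$ in $\Re z,\Im z$, and $dA$ for area measure. We fix a function $\varphi\in C^\infty(\R)$, positive on $(-1,1)$ and zero elsewhere, with $\sum_{k\in\Z}\varphi(x-k)=1$. In particular $\int\varphi=1$.

\subsection{Weight sequences and asymptotic expansions}

A \emph{weight sequence} is a sequence $\M=(M_p)_{p\ge0}$ of positive numbers with $M_0=1$ whose quotients $m_p=M_{p+1}/M_p$ are nondecreasing and tend to infinity. Its \emph{associated function} and its \emph{index} are
$$
\om_\M(t)=\sup_{p\ge0}\log\frac{t^p}{M_p}=\sum_{p\ge0}\log^+\frac t{m_p},\qquad \om(\M)=\liminf_{p\to\infty}\frac{\log m_p}{\log p}.
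$$
The function $\om_\M$ is nondecreasing and convex in $\log t$, and $\om_\M(t)/\log t\to\infty$. Termwise integration gives
\begin{equation}\label{eCarl}
\int_0^\infty\om_\M(t)\,t^{-1-1/\ga}\,dt=\ga^2\sum_{p\ge0}m_p^{-1/\ga}.
\end{equation}
This series diverges when $\ga>\om(\M)$.

For a region $G\subset\mathcal R$ with vertex $0$, the class $\Au_\M(G)$ consists of the holomorphic functions $f$ in $G$ for which there are a series $\hat f=\sum a_nz^n$ and $C,A>0$ with
\begin{equation}\label{eAsy}
\Big|f(z)-\sum_{n<p}a_nz^n\Big|\le CA^pM_p|z|^p,\qquad z\in G,\ p\ge0.
\end{equation}
Then $|a_p|\le CA^pM_p$. A class is \emph{quasianalytic} if $f\mapsto\hat f$ is injective on it. By \cite[Section 2.4.III]{Mandelbrojt}, $\Au_\M(S_\ga)$ is quasianalytic exactly when \eqref{eCarl} is infinite. A series is \emph{$\M$-summable in direction $0$}, with sum $f$, if it is the expansion of some $f\in\Au_\M(S(0,\ga,R))$ with $\ga>\om(\M)$.

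\subsection{Directional weights}

\begin{defi}
A Borel function $u:\C\setminus\{0\}\to[0,\infty]$ is a \emph{directional weight} if, for some $a\in(0,1)$:
\begin{enumerate}[(a)]
\item $u(te^{\pm i\theta})$ is nondecreasing in $t>0$ and nonincreasing in $\theta\in[0,\pi]$;
\item $u(te^{i\theta})=\infty$ for $|\theta|<a$ and $t\ge t_0$, for some $t_0$;
\item $u(te^{i\theta})=u_0(t)$ for $\pi-a\le|\theta|\le\pi$, where $u_0$ is finite and convex in $\log t$, and $u_0(t)/\log t\to\infty$.
\end{enumerate}
\end{defi}

Note that $u(w)\ge u_0(|w|)$ everywhere.

\begin{defi}
$\cQ_u$ is the set of germs at $0\in\C$ of $C^\infty$ functions $F$ for which there are $c,\delta>0$ such that, for every $D$,
\begin{equation}\label{eQ}
|D\db F(z)|\le C_D\exp\big(-c\,u(c/z)\big),\qquad 0<|z|\le\delta .
\end{equation}
$\cA_u$ is the set of the restrictions of these germs to the positive axis.
\end{defi}

Such an $F$ is holomorphic in a small sector around the positive axis. Its Taylor series at $0$ contains only powers of $z$, and it is the asymptotic expansion $\hat f$ of the restriction $f$. By the Leibniz and chain rules, $\cA_u$ is an algebra that contains the convergent series. It is stable under differentiation and under substitution into holomorphic functions.

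\begin{defi}
We say that $u$ satisfies the \emph{divergence condition} (D) if, for all measurable functions $\alpha,\beta:[1,\infty)\to[a,\pi-a]$,
$$
J_u(\alpha,\beta):=\int_1^\infty\Big(u(te^{i\alpha(t)})+u(te^{-i\beta(t)})\Big)\exp\Big(-\int_1^t\frac{\pi\,ds}{s(\alpha(s)+\beta(s))}\Big)\frac{dt}t=\infty .
$$
\end{defi}

\begin{rema}\label{rNorm}
One can always redefine $\alpha=\beta=\pi-a$ on a bounded interval. Hence (D), like $\cQ_u$, depends only on the values of $u$ near infinity, and it is unchanged when $u(w)$ is replaced by $c_1u(c_2w)$ with $c_1,c_2>0$. In Sections~\ref{sSum} and~\ref{sFlat} we may therefore assume that $u(w)=\infty$ whenever $|\arg w|<a$, and that $u(w)=u_0(|w|)$ when $|\arg w|\ge a$ and $|w|\le1$.
\end{rema}

\subsection{A map of the strip}

Both halves of the main theorem use the Schwarz integral in the strip $\Sigma=\{\lambda=\ell+i\eta:|\eta|<\pi/2\}$.

\begin{lemma}\label{lPhi}
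Let $\theta_+,\theta_-$ be smooth real functions on $\R$ that vanish near $-\infty$ and are bounded together with their first two derivatives. Write $\|\theta^{(j)}\|=\max_\pm\sup|\theta_\pm^{(j)}|$, and put
$$
\Phi(\lambda)=\frac1\pi\int_\R\Big(\frac{\theta_+(s)}{1-ie^{s-\lambda}}+\frac{\theta_-(s)}{1+ie^{s-\lambda}}\Big)ds,\qquad
X(\ell)=\frac1\pi\int_{-\infty}^\ell(\theta_++\theta_-).
$$
Then $\Phi$ is holomorphic in $\Sigma$ and, with an absolute constant $C$,
$$
|\Phi(\lambda)-X(\ell)|\le C(\|\theta\|+\|\theta'\|),\qquad |\Phi'(\lambda)-X'(\ell)|\le C(\|\theta'\|+\|\theta''\|).
$$
Moreover, $\Phi$ extends continuously to $\overline\Sigma$, $\Im\Phi(\ell\pm i\pi/2)=\pm\theta_\pm(\ell)$, and $|\Im\Phi|\le\|\theta\|$.
\end{lemma}

\begin{proof}
Put $\kappa_\pm(s,\eta)=(1\mp ie^{-s-i\eta})^{-1}-\mathbf 1_{\{s>0\}}$. Then
$$
\Phi(\lambda)-X(\ell)=\frac1\pi\sum_\pm\int_\R\theta_\pm(\ell-s)\kappa_\pm(s,\eta)\,ds,
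$$
and $\Phi'-X'$ is given by the same formula with $\theta'_\pm$. For $|s|\ge1$ we have $|\kappa_\pm|\le Ce^{-|s|}$. For $|s|\le1$ we have $\kappa_\pm=(s+ib)^{-1}+O(1)$ with $b=\eta\mp\pi/2$. Since $|\int_{-1}^1(s+ib)^{-1}ds|\le\pi$, any $C^1$ function $h$ satisfies
$$
\Big|\int_{-1}^1\frac{h(\ell-s)}{s+ib}\,ds\Big|\le\pi\sup|h|+2\sup|h'|.
$$
Both estimates follow. In particular $\Phi$ is Lipschitz. Finally, if $e^\lambda=\sigma+i\tau$ and $\xi=e^s$, then
$$
\Im\frac1{1\mp ie^{s-\lambda}}=\pm\frac{\xi\sigma}{\sigma^2+(\tau\mp\xi)^2}.
$$
So $\Im\Phi$ is the Poisson integral, in the half-plane $\sigma>0$, of the stated boundary values.
\end{proof}

\section{The summation formula}\label{sSum}

In this section $u$ is a directional weight that satisfies (D). Take an integer $m\ge1$ with $e^m>u_0(1)$, and put $x_m=0$. As long as $u_0(e^{x_k})<e^k$, define
\begin{equation}\label{eRec}
\theta_k^\pm=\inf_{a\le y\le\pi-a}\Big(y+e^{-k}u(e^{x_k\pm iy})\Big),\qquad x_{k+1}=x_k+\frac{\theta_k^++\theta_k^-}{\pi}.
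\end{equation}
The choice $y=\pi-a$ shows that $a\le\theta_k^\pm\le\pi+1$. Hence $2a/\pi\le x_{k+1}-x_k\le3$.

\begin{lemma}\label{lStop}
The recursion stops: there is a first $K>m$ with $u_0(e^{x_K})\ge e^K$.
\end{lemma}

\begin{proof}
Suppose it does not. Choose $y_k^\pm$ that attain the infima in \eqref{eRec} up to $2^{-k}$. The numbers
$$
d_k=e^{-k}\big(u(e^{x_k+iy_k^+})+u(e^{x_k-iy_k^-})\big)
$$
are bounded. Put $\alpha(t)=y_k^+$ and $\beta(t)=y_k^-$ when $x_k\le3+\log t<x_{k+1}$. On this interval $t\le e^{x_k}$, so the first factor in $J_u(\alpha,\beta)$ is at most $d_ke^k$. For large $k$, the interval contributes to the inner integral the amount
$$
\frac{\theta_k^++\theta_k^-}{y_k^++y_k^-}\ge1+\frac{d_k}{2\pi}-\frac{2^{-k}}a .
$$
Therefore $J_u(\alpha,\beta)\le C\sum_kd_k\exp\big(-\frac1{2\pi}\sum_{m\le j<k}d_j\big)$. As the $d_k$ are bounded, this is at most $C\int_0^\infty e^{-s/2\pi}ds$, contrary to (D).
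\end{proof}

We apply Lemma~\ref{lPhi} to the functions
$$
\theta_\pm(\ell)=\sum_{k=m}^{K-1}\big(\theta_k^\pm-ae^{-k/2}\big)\varphi(\ell-k),
$$
and we define $W(s)=\exp(-s\,\Phi(\log s))$ for $\Re s\ge0$, with $W(0)=1$. Explicitly, for $n\ge1$,
\begin{equation}\label{eW}
W(n)=\exp\Big(-\frac{n^2}\pi\int_0^\infty\Big(\frac{\theta_+(\log\xi)}{n-i\xi}+\frac{\theta_-(\log\xi)}{n+i\xi}\Big)\frac{d\xi}\xi\Big).
\end{equation}
Finally, put $N=\lfloor e^K\rfloor$ and $P(w)=\sum_{n=0}^NW(n)w^n$. The following estimate is the central step.

\begin{lemma}\label{lPoly}
There is a constant $C$, depending only on $a$ and $\varphi$, such that the exponent in \eqref{eW} has modulus at most $Cn^2e^{-m}$, $|W(n)|\le C^n$, and
\begin{equation}\label{eP}
|P(w)|\le C(1+|w|)\exp\big(6\,u(Cw)\big),\qquad w\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
All constants below depend only on $a$ and $\varphi$. The first claim holds because $\theta_\pm$ is bounded and vanishes on $(-\infty,m-1]$. The function $X$ also vanishes there, $0\le X'\le3$, and
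\begin{equation}\label{eX}
|X(\ell)-x_k|\le C\qquad\text{if } m\le k\le K,\ |\ell-k|\le1 .
\end{equation}
By Lemma~\ref{lPhi}, $|\Phi-X|\le C$ and $|\Phi'|\le C$. Hence $|W(n)|\le\exp(n(C-X(\log n)))$, which gives the second claim. In \eqref{eP} we may assume that $w=e^\zeta$, with $\zeta=x+iy$ and $a\le y\le2\pi-a$, since otherwise $u(Cw)=\infty$.

\emph{Step 1.} For every $y\in[a,2\pi-a]$ and $\ell\in\R$,
\begin{equation}\label{eKey}
e^\ell\big(\theta_\pm(\ell)-y\big)\le3\,u(e^{X(\ell)+C\pm iy})-\tfrac a2e^{\ell/2}+1 .
\end{equation}
Indeed, $\theta_k^\pm-y\le e^{-k}u(e^{x_k\pm iy})$. For $y\le\pi-a$ this is \eqref{eRec}, and for larger $y$ it follows from the case $y=\pi-a$, because $u\ge u_0$. The left side of \eqref{eKey} is an average, with weights $\varphi(\ell-k)$, of the numbers $e^\ell(\theta_k^\pm-ae^{-k/2}-y)$ for $m\le k<K$ and $-ye^\ell$ for the other $k$. When $|\ell-k|<1$, each of these is bounded by the right side, by \eqref{eX}.

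\emph{Step 2.} Consider
$$
I(s)=\frac{W(s)\,e^{s\zeta}}{e^{2\pi is}-1},\qquad s=\sigma+i\tau=e^{\ell+i\eta},\quad\sigma\ge0,\quad\operatorname{dist}(s,\Z)\ge\tfrac12 .
$$
Let $\pm$ be the sign of $\tau$. We have $\pm\Im\Phi\le\theta_\pm(\ell)+C(\pi/2-|\eta|)$ and $|\tau|(\pi/2-|\eta|)\le\sigma$. So
$$
\log|W(s)|=-\sigma\Re\Phi+\tau\Im\Phi\le-\sigma X(\ell)+|\tau|\theta_\pm(\ell)+C\sigma .
$$
The remaining factor of $I(s)$ has modulus at most $C\exp(\sigma x-|\tau|y_\pm)$, where $y_+=y$ and $y_-=2\pi-y$. Since $0\le|s|-|\tau|\le\sigma$, we may replace $|\tau|$ by $|s|=e^\ell$ at the cost of $C\sigma$. Now apply \eqref{eKey} with $y_\pm$, noting that $e^{\pm iy_\pm}=e^{iy}$:
\begin{equation}\label{eI}
\log|I(s)|\le C+\sigma\big(x_*-X(\ell)\big)+3\,u(e^{X(\ell)+C+iy})-\tfrac a2|s|^{1/2}.
\end{equation}
Here $x_*=x+C_1$, and we take the constant $C_1$ so large that also
\begin{equation}\label{eTerm}
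|W(n)w^n|\le e^{-n}\exp\big(n(x_*-X(\log n))\big),\qquad n\ge1 .
\end{equation}

\emph{Step 3.} If $x_*\le0$, then \eqref{eTerm} gives $|P(w)|\le2$.

Suppose next that $0<x_*\le X(\log(N+\frac12))$. Let $R$ be the least of the numbers $\frac32,\frac52,\dots$ with $X(\log R)\ge x_*$. Then $R\le N+\frac12$ and $X(\log R)\le x_*+3\log3$. By \eqref{eTerm}, the terms of $P(w)$ with $n>R$ contribute at most $1$. By the residue theorem,
$$
\sum_{1\le n<R}W(n)w^n=\int_\Gamma I(s)\,ds,
$$
where $\Gamma$ is the boundary of $\{\sigma>0,\ \frac12<|s|<R\}$. On $\Gamma$ we have $X(\ell)\le x+C$, so the third term of \eqref{eI} is at most $3u(Cw)$. The second term vanishes on the imaginary axis, is nonpositive on the large arc, and is at most $x_*/2$ on the small arc. Since $\int_\Gamma\exp(-\frac a2|s|^{1/2})|ds|\le C$, we obtain \eqref{eP}.

Suppose finally that $x_*>X(\log(N+\frac12))$. Then $x_*\ge x_K-C$ by \eqref{eX}. For $1\le n\le N$ we have $X(\log n)\ge x_K-C-3\log(e^K/n)$ and $n\log(e^K/n)\le e^K$. So \eqref{eTerm} gives
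$$
|P(w)|\le2\exp\big(e^K(x_*+C_2-x_K)\big),
$$
with a constant $C_2$ such that $x_*+C_2\ge x_K$. By the choice of $K$, the convex function $\xi\mapsto u_0(e^\xi)$ increases by at least $e^K-e^{K-1}$ on $[x_{K-1},x_K]$, an interval of length at most $3$. Its slope to the right of $x_K$ is therefore at least $e^K/6$. Hence $e^K(x_*+C_2-x_K)\le6u_0(e^{x_*+C_2})\le6u(Cw)$.
\end{proof}

Fix $m_0\in\N$ with $e^{m_0}>u_0(1)$. For $\nu=1,2,\dots$, the directional weight $u(w/\nu)/\nu$ has the same $a$ as $u$ and satisfies (D). Let $W_\nu$, $N_\nu$ and $P_\nu$ be obtained from this weight by the construction above, with $m=m_0+\nu$.

\begin{prop}\label{pSum}
With these factors, \eqref{eSum} holds for every $f\in\cA_u$ with $\hat f=\sum a_nz^n$.
\end{prop}

\begin{proof}
Let $C$ be the constant of Lemma~\ref{lPoly}. We have $|W_\nu(n)|\le C^n$ and $W_\nu(n)\to1$ for each $n$. So $P_\nu(w)\to1/(1-w)$ locally uniformly in $|w|<1/C$. Moreover
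\begin{equation}\label{ePnu}
|P_\nu(w)|\le C(1+|w|)\exp\Big(\frac6\nu\,u\Big(\frac{Cw}\nu\Big)\Big).
\end{equation}
By the normalization in Remark~\ref{rNorm}, the $P_\nu$ are thus locally uniformly bounded in the domain $U=\{|w|<1/C\}\cup\{a<|\arg w|\le\pi\}$. By Vitali's theorem they converge to $1/(1-w)$ locally uniformly in $U$.

Let $f$ be the restriction of $F\in\cQ_u$. We may assume that $F$ has compact support and satisfies \eqref{eQ}. Put $g(\xi)=-\db F(\xi)/(\pi\xi)$, which vanishes to infinite order at $0$. The Cauchy--Pompeiu formula gives
$$
F(z)=\int\frac{g(\xi)}{1-z/\xi}\,dA(\xi),\qquad\text{and hence}\qquad a_n=\int g(\xi)\xi^{-n}\,dA(\xi).
$$
With $z_0=\delta/(2C)$ we obtain
$$
\sup_{0<z\le z_0}\Big|f(z)-\sum_{n\le N_\nu}W_\nu(n)a_nz^n\Big|\le\int|g(\xi)|\sup_{0\le z\le z_0}\Big|\frac1{1-z/\xi}-P_\nu(z/\xi)\Big|\,dA(\xi).
$$
For $|\xi|>\delta$ we have $|z/\xi|\le1/(2C)$, so the integrand tends to $0$ uniformly. For $|\xi|\le\delta$ we have $g(\xi)=0$ unless $|\arg\xi|>a$. In that case the segment $[0,z_0/\xi]$ lies in $U$, and the integrand again tends to $0$. By \eqref{eQ} and \eqref{ePnu}, for large $\nu$ it is at most a constant times $|\xi|^{-2}\exp(-\frac c2u_0(c/|\xi|))$, which is bounded. Dominated convergence concludes the proof.
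\end{proof}

\section{Watson's lemma for directional weights}\label{sFlat}

We now show that a single convergent integral produces a flat function, however irregular $\alpha$ and $\beta$ may be.

\begin{prop}\label{pFlat}
Suppose that $u$ does not satisfy (D). Then there is $F\in C^\infty(\C)$, with compact support and zero Taylor series at $0$, that does not vanish identically on any interval $(0,\delta)$ and satisfies $|D\db F(z)|\le C_De^{-u(1/z)}$ for every $D$ in a fixed punctured neighbourhood of $0$.
\end{prop}

\begin{proof}
\emph{Step 1: discretization.} Let $J_u(\alpha,\beta)<\infty$. With $t=e^x$, put
$$
b(x)=\frac{\alpha(t)+\beta(t)}\pi,\quad g(x)=u(te^{i\alpha(t)})+u(te^{-i\beta(t)}),\quad
v(x)=\int_x^\infty\frac{g(s)}{b(s)}\exp\Big(-\int_x^s\frac1b\Big)ds .
$$
The function $v$ is finite, positive and locally absolutely continuous on $[0,\infty)$. It satisfies $bv'=v-g$ almost everywhere, and $v(x)\ge u_0(e^x)\to\infty$. For $k\ge0$, let $x_k$ now be the first point where $v=v(0)e^k$. The function $(\log v)'=(1-g/v)/b$ has integral $1$ over $[x_k,x_{k+1}]$. So it is at least $1/(x_{k+1}-x_k)$ at some point $\xi_k$ of this interval. Thus $\delta_k:=g(\xi_k)/v(\xi_k)<1$, and
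$$
x_{k+1}-x_k\ge\frac{b(\xi_k)}{1-\delta_k}\ge b(\xi_k)+\frac{2a}\pi\delta_k,\qquad g(\xi_k)\le v(0)\,\delta_k\,e^{k+1}.
$$
Put $y_k^+=\alpha(e^{\xi_k})$, $y_k^-=\beta(e^{\xi_k})$ and $d_k=\frac a8(\delta_k+e^{-k/2})\le\frac a4$. Since $x_k\le\xi_k$, we get
\begin{equation}\label{eDisc}
u(e^{x_k\pm iy_k^\pm})\le Cd_ke^k,\qquad\frac1\pi\sum_{j<k}(y_j^++y_j^-+2d_j)\le x_k+C .
\end{equation}

\emph{Step 2: a conformal map.} Regard $y^\pm$ and $d$ as step functions, equal to $y_k^\pm$ and $d_k$ on $[k,k+1)$ and to $0$ on $(-\infty,0)$. For $T\ge1$ let $\varphi_T(\ell)=\varphi(\ell/T)/T$, and put
$$
Y_\pm=y^\pm*\varphi_T,\qquad\Delta=d*\varphi_{4T},\qquad\theta_\pm=Y_\pm+\Delta .
$$
Then $0\le\theta_\pm\le\pi-3a/4$ and $\|\theta'\|+\|\theta''\|\le C/T$. Let $\Phi$ and $X$ be given by Lemma~\ref{lPhi}. For $\ell\ge T$ we have $X'(\ell)\ge2a/\pi$. We fix $T$ so large that $\Re\Phi'\ge a/\pi$ in the half-strip $\Sigma_T=\Sigma\cap\{\ell>T\}$. As $\Sigma_T$ is convex, $\Phi$ is injective there. Since $|\Im\Phi|<\pi$, the map $z=e^{-\Phi(\lambda)}$ is conformal on $\Sigma_T$. It is bounded, it tends to $0$ as $\ell\to\infty$, and $|z|^{-1}\le Ce^{2\ell}$.

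For $\ell>T$, the number $Y_\pm(\ell)$ is an average of the $y_k^\pm$ with $k\ge0$ and $|k-\ell|\le T+1$. For each such $k$,
\begin{equation}\label{eLoc}
\Delta(\ell)\ge c\,d_k,\qquad X(\ell)\le x_k+C .
\end{equation}
The first inequality holds because $[k,k+1]\subset[\ell-3T,\ell+3T]$ and $\varphi_{4T}\ge c$ on $[-3T,3T]$. The second follows from \eqref{eDisc}. In particular $\Delta(\ell)\ge ce^{-\ell/2}$.

\emph{Step 3: the cut-off.} Choose $\ep\in(0,1)$ with $2\ep\sup|\Phi'|\le1$. Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put
$$
\chi(\lambda)=\chi_0(\ell-T)\,\chi_0\Big(\frac{\pi/2-|\eta|}{\ep\Delta(\ell)}\Big),\qquad\lambda\in\Sigma_T .
$$
This function is smooth, and on its support
\begin{equation}\label{eRe}
\Re e^\lambda\ge c\,\Delta(\ell)e^\ell\ge c\,e^{\ell/2}.
\end{equation}
For $\ell>T+2$, its gradient is supported in the two layers $\ep\Delta\le\pi/2-|\eta|\le2\ep\Delta$. Let $\lambda$ be a point of a layer, and let $\pm$ be the sign of $\eta$. By the choice of $\ep$,
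$$
\pi>\pm\Im\Phi(\lambda)\ge\theta_\pm(\ell)-\Delta(\ell)=Y_\pm(\ell)\ge y_k^\pm
$$
for one of the indices $k$ in \eqref{eLoc}. Also $\Re\Phi(\lambda)\le x_k+C$. The monotonicity of $u$, together with \eqref{eDisc}, \eqref{eLoc} and \eqref{eRe}, gives constants $c_0,L>0$ such that, in the layers,
\begin{equation}\label{eLayer}
u(c_0/z)\le u(e^{x_k\pm iy_k^\pm})\le Cd_ke^k\le L\Re e^\lambda .
\end{equation}

Define $F(z)=\chi(\lambda)\exp(-(L+1)e^\lambda)$ if $z=e^{-\Phi(\lambda)}$ with $\lambda\in\Sigma_T$, and $F(z)=0$ otherwise. Then $F$ has compact support and is smooth off $0$. On the support of $\chi$ the distance to $\partial\Sigma_T$ is at least $ce^{-\ell/2}$, and $|\Phi'|$ is bounded above and below. All derivatives of $\Delta$ are bounded. So the Cauchy estimates, the chain rule and \eqref{eRe} give, for all $D$ and $n$,
$$
|DF(z)|\le e^{C_D\ell}\exp\big(-(L+1)\Re e^\lambda\big)\le C_{D,n}|z|^n\exp\big(-L\Re e^\lambda\big).
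$$
Hence $F$ is smooth and flat at $0$. Near $0$, $\db F$ vanishes outside the image of the layers, so \eqref{eLayer} yields $|D\db F(z)|\le C_De^{-u(c_0/z)}$.

For each $\ell>T+2$ we have $\chi=1$ on the vertical segment joining the two layers, and $\Im\Phi$ changes sign along it. So $F(z)\ne0$ at positive points arbitrarily close to $0$. The function $F(c_0z)$ has all the required properties.
\end{proof}

\begin{theo}\label{tMain}
For a directional weight $u$, the following statements are equivalent:
\begin{enumerate}[(i)]
\item The algebra $\cA_u$ is quasianalytic.
\item $u$ satisfies (D).
\item There are numbers $W_\nu(n)$, $0\le n\le N_\nu$, such that \eqref{eSum} holds for every $f\in\cA_u$.
\end{enumerate}
In this case one may take the factors of Proposition~\ref{pSum}.
\end{theo}

\begin{proof}
Proposition~\ref{pFlat} gives (i)$\Rightarrow$(ii), Proposition~\ref{pSum} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is clear.
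\end{proof}

\begin{exam}[A continuum of Gevrey levels]
Let $\kappa>0$ and $h(x)=x/\log^\kappa x$. Consider a directional weight such that, for large $t$,
$$
u(te^{i\theta})=t^{\pi/(2|\theta|)}e^{h(\log t)},\qquad a\le|\theta|\le\pi-a .
$$
It places each Gevrey level $k$ in a certain interval at its critical angle $\pi/(2k)$, with the gain $e^h$. We claim that $\cA_u$ is quasianalytic if and only if $\kappa\le1$.

Replacing $\alpha$ and $\beta$ by their minimum at most doubles $J_u$, so we may take $\alpha=\beta=\pi/(2k(x))$, with $x=\log t$. The mean $\mu(x)=x^{-1}\int_0^xk$ is bounded, and $J_u$ converges at infinity exactly when $\int^\infty\exp(x^2\mu'+h)\,dx$ does. In that case, since $s\le e^s$, the integrals $\int^y(\mu'+h/x^2)\,dx$ are bounded above. So $\int^\infty h/x^2\,dx<\infty$, that is, $\kappa>1$. Conversely, if $\kappa>1$, take $\mu(x)=1+2\int_x^\infty h(s)s^{-2}ds$ and $k=(x\mu)'$ for large $x$. Then $k\to1$, and the integrand is a constant multiple of $e^{-h}$.
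\end{exam}

\section{Multisummability}\label{sMulti}

A \emph{star-shaped region} is a set
$$
G=\{1/(te^{i\theta}):\ t>1,\ -\beta(t)<\theta<\alpha(t)\}\subset\mathcal R,
$$
where $\alpha,\beta:[1,\infty)\to(0,\infty)$ are continuous, bounded and nondecreasing. Its opening is $\vartheta=\alpha+\beta$. Since $cG\subset G$ for $0<c<1$, the choice of the radius $1$ is immaterial. We call $G$ \emph{planar} if $\sup\alpha<\pi$ and $\sup\beta<\pi$. We write $G^*$ for the slightly smaller region defined, for large $t$, by $\alpha^*(t)=\alpha(t/e^3)-6/t$ and $\beta^*(t)=\beta(t/e^3)-6/t$.

The next lemma is a variant of Dyn'kin's extension \cite{Dynkin}.

\begin{lemma}\label{lExt}
Let $\M$ be a weight sequence, $G$ a planar star-shaped region and $f\in\Au_\M(G)$. There are $c>0$ and a $C^\infty$ germ $F$ at $0$, equal to $f$ on $G^*$, with $|D\db F(z)|\le C_D\exp(-\frac12\om_\M(c/|z|))$ for every $D$.
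\end{lemma}

\begin{proof}
Let $A$ be as in \eqref{eAsy}, $B=2e^3A$ and $S_p=\sum_{n<p}a_nz^n$. Let $p_k$ be the least $p$ that minimizes $(Be^{-k})^pM_p$. The minimum is $h_k=\exp(-\om_\M(e^k/B))$, and $p_k$ is nondecreasing and tends to infinity. Write $1/z=e^{x+iy}$ with $|y|\le\pi$. In the annulus $|x-k|<2$ we have $2A|z|\le Be^{-k-1}$. Also, $(Be^{-k-1})^nM_n$ is nonincreasing for $n\le p_{k+1}$. So in this annulus
\begin{equation}\label{eS}
|f-S_{p_k}|\le Ch_k\ \text{ on }G,\qquad |S_{p'}-S_p|\le C(Be^{-k})^pM_p\ \text{ for }p\le p'\le p_{k+1}.
\end{equation}
For large $k$, choose a smooth $\chi_k(y)$ supported in $[-\beta(e^{k-2})+e^{-k},\alpha(e^{k-2})-e^{-k}]$, equal to $1$ on the analogous interval with $2e^{-k}$, and with $|\chi_k^{(n)}|\le C_ne^{nk}$. For small $z\neq0$ put
$$
F=\sum_k\varphi(x-k)\big(S_{p_k}+\chi_k(y)(f-S_{p_k})\big).
$$
Then $F=f$ on $G^*$. For $k\le x\le k+1$, \eqref{eS} and the Cauchy estimates on discs of radius $ce^{-2k}$ give
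$$
|D(F-S_{p_k})|\le e^{C_Dk}h_k\le C'_Dh_k^{1/2}.
$$
This proves the bound for $D\db F$. By \eqref{eS} again, $D(F-S_p)=O(|z|^{p-n})$ for every fixed $p$ and every $D$ of order $n$. So $F$ extends smoothly to $0$.
\end{proof}

\begin{theo}\label{tMulti}
Let $\M_1\ge\dots\ge\M_r$ (termwise) be weight sequences, with associated functions $\om_j$. Let $G_1\supset\dots\supset G_r$ be planar star-shaped regions, with openings $\vartheta_j=\alpha_j+\beta_j$. The following statements are equivalent:
\begin{enumerate}[(i)]
\item If $f_j\in\Au_{\M_j}(G_j)$ and $\hat f_1+\dots+\hat f_r=0$, then $f_1+\dots+f_r=0$ in $G_r$.
\item Condition \eqref{eMain} holds.
\item There are numbers $W_\nu(n)$ such that \eqref{eSum} holds for every $f$ in the differential algebra generated by the classes $\Au_{\M_j}(G_j)$.
\end{enumerate}
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) also hold when the regions are not planar.
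\end{theo}

\begin{proof}
Consider
$$
u(w)=\min\{\om_j(|w|):1/w\notin G_j\},\qquad\min\emptyset=\infty,
$$
and define $u^*$ in the same way from the $G_j^*$. Both are directional weights with $u_0=\om_1$. We take $a$ so small that all the boundary functions have values in $[a,\pi-a]$.

We first check that \eqref{eMain} is equivalent to (D) for $u$. If the integral in \eqref{eMain} converges for some $j(t)$, then $J_u(\alpha,\beta)<\infty$ for $\alpha(t)=\alpha_{j(t)}(t)$ and $\beta(t)=\beta_{j(t)}(t)$. Conversely, let $J_u(\alpha,\beta)<\infty$. For almost every $t$ there is a least index $j=j(t)$ with $\alpha(t)\ge\alpha_j(t)$ and $\beta(t)\ge\beta_j(t)$. One of the two values of $u$ in $J_u$ equals $\om_j(t)$, and $\vartheta_j\le\alpha+\beta$. So the integral in \eqref{eMain} converges.

The same argument applies to $u^*$ and the openings $\vartheta_j^*$. Since $\vartheta_j$ is monotone and bounded, $\int^\infty(\vartheta_j-\vartheta_j^*)\,dt/t<\infty$. Hence \eqref{eMain} is also equivalent to (D) for $u^*$.

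(ii)$\Rightarrow$(iii). By Lemma~\ref{lExt}, every $\Au_{\M_j}(G_j)$ is contained in the differential algebra $\cA_{u^*}$, and Theorem~\ref{tMain} applies. The implication (iii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(ii). Suppose that (ii) fails, and let $F$ be given by Proposition~\ref{pFlat} for $u$, with the estimate valid for $|z|\le\delta<1$. Put $G_0=\C$ and $E_j=(G_{j-1}\setminus G_j)\cap\{|\xi|\le\delta\}$. Put also $E_0=\{|\xi|>\delta\}$, and
$$
f_j(z)=-\frac1\pi\int_{E_j}\frac{\db F(\xi)}{\xi-z}\,dA(\xi),\qquad 0\le j\le r .
$$
Then $F=f_0+\dots+f_r$. For $j\ge1$, the function $f_j$ is holomorphic in $G_j$, and on $E_j$ we have $|\db F(\xi)|\le Ce^{-\om_j(1/|\xi|)}\le CM_{j,p}|\xi|^p$ for all $p$. The identity
$$
\frac1{\xi-z}=\sum_{n<p}\frac{z^n}{\xi^{n+1}}+\frac{z^p}{\xi^p(\xi-z)}
$$
shows that $f_j\in\Au_{\M_j}(G_j)$, because $\int_{|\xi|\le\delta}|\xi-z|^{-1}dA$ is bounded. The function $f_0$ is holomorphic in $|z|<\delta$. We add it to $f_1$ and replace $z$ by $\delta z/2$. The resulting functions violate (i).

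For regions that are not planar, replace $z$ by $z^q$, with an integer $q$ so large that the regions become planar. The function $f_j(z^q)$ has a uniform expansion for the weight sequence with quotients $m_{j,\lfloor p/q\rfloor}^{1/q}$. To see this, note that the remainder $f_j-S_{k+1}$ satisfies the bound \eqref{eAsy} of order $k+1$ and, with $2C$, that of order $k$, and take geometric means. The associated function of the new sequence is $\om_j(t^q)$, and the new opening is $\vartheta_j(t^q)/q$. So \eqref{eMain} is unchanged, and the factors $W_\nu(qn)$ sum the original series.
\end{proof}

\begin{rema}
The last step shows that \eqref{eMain} is also necessary for regions that are not planar, provided that series in $z^{1/q}$ are admitted in (i). Sequences that are pairwise comparable in the sense of \cite{JKLS} can be ordered termwise after multiplication by geometric sequences, which does not change the classes.
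\end{rema}

For $r=1$, Theorem~\ref{tMulti} and \eqref{eCarl} give a constructive form of Mandelbrojt's theorem.

\begin{coro}
Let $\M$ be any weight sequence, and suppose that $\sum_pm_p^{-1/\ga}=\infty$. Then \eqref{eSum} holds in $\Au_\M(S(0,\ga,R))$ for every $R>0$, with factors that depend only on $\M$ and $\ga$. In particular, the sum of every $\M$-summable series is given by such a formula.
\end{coro}

When the levels are well separated, switching between them gains nothing.

\begin{coro}\label{cSep}
Let the $G_j$ be sectors of openings $\pi\ga_1>\dots>\pi\ga_r$. Suppose that, for some $c\in(0,1)$,
$$
\om_j(s)\ge c\,\om_j(t)\,(s/t)^{1/\ga_{j-1}}\qquad\text{for } 2\le j\le r,\ s\ge t,\ t\text{ large}.
$$
Then \eqref{eMain} holds if and only if $\sum_pm_{j,p}^{-1/\ga_j}=\infty$ for every $j$.
\end{coro}

\begin{proof}
Constant choices of $j(t)$ give necessity. For sufficiency, put $k_j=1/\ga_j$ and $\Omega_j(x)=\om_j(e^x)$. If \eqref{eMain} fails for some $j$, viewed as a function of $x=\log t$, then $v(x)=\int_x^\infty k_j\Omega_j\exp(-\int_x^sk_j)\,ds$ is positive and locally absolutely continuous, and
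\begin{equation}\label{eHJ}
v'\le\max_{j\le r}k_j(v-\Omega_j)\qquad\text{for almost all large }x .
\end{equation}
We show by induction on $r$ that no such $v$ exists. First, an inequality $v'\le k_rv-c'\Omega_r$ with $c'>0$ cannot hold for large $x$. Indeed, integration would give $\int^\infty\Omega_re^{-k_rx}dx<\infty$, contrary to \eqref{eCarl}. This settles $r=1$.

Let $r>1$. If $v>c\,\Omega_r$ for all large $x$, then \eqref{eHJ} gives that inequality with $c'=c(k_r-k_{r-1})$. So $v(x_0)\le c\,\Omega_r(x_0)$ for some large $x_0$. By hypothesis, $h(x):=v(x_0)e^{k_{r-1}(x-x_0)}\le\Omega_r(x)$ for $x\ge x_0$. Then \eqref{eHJ} yields $(v-h)'\le k_r(v-h)^+$, and Gronwall's lemma gives $v\le h\le\Omega_r$. Consequently $k_r(v-\Omega_r)\le k_{r-1}(v-\Omega_{r-1})$, so \eqref{eHJ} holds with $r-1$ in place of $r$.
\end{proof}

If the $\M_j$ are as in Theorem~\ref{tJKLS} and $\ga_j\ge\om(\M_j)$, the separation hypothesis holds, because $\om_j$ is comparable to a regularly varying function of index $1/\om(\M_j)>1/\ga_{j-1}$. So Corollary~\ref{cSep} contains the uniqueness in Theorem~\ref{tJKLS} and decides it at the critical openings. The next two examples lie outside its scope.

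\begin{exam}[The levels $1$ and $1^+$]\label{xOnePlus}
Let $m_{1,p}=p+1$ and $m_{2,p}=(p+1)/\log(e+p)$. Both indices equal $1$, while $\om_1(t)\asymp t$ and $\om_2(t)\asymp t\log t$. Let $G_1=S(0,1,1)$, and let $G_2$ be given by
$$
\alpha_2(t)=\beta_2(t)=\frac\pi2\Big(1+\frac b{\log(et)}\Big)^{-1},\qquad b>0 .
$$
Regions with such logarithmic boundaries occur in Immink's work on difference equations \cite{Immink}. We claim that \eqref{eMain} holds if and only if $b\le2$.

Put $x=\log(et)$, let $E$ be the set of $x\ge1$ where $j=2$, and let $H(x)=\exp(-b\int_{E\cap[1,x]}ds/s)\ge x^{-b}$. The integral in \eqref{eMain} converges exactly when
$$
\int_ExH(x)\,dx+\int_{[1,\infty)\setminus E}H(x)\,dx<\infty .
$$
For $b>2$ this happens with $E=[1,\infty)$. For $b\le2$ it would force $\int_Edx/x<\infty$. Then $H$ would be bounded below, a contradiction.

For $1<b\le2$ the two levels cannot be merged into one. Indeed, the case $r=1$ of Theorem~\ref{tMulti} shows that $\Au_{\M_1}(G_2)$ is not quasianalytic.
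\end{exam}

\begin{exam}[$\M$-summation can contradict Borel summation]\label{xConflict}
Let $\psi$ be the continuous piecewise linear function with $\psi(x)=x$ on $[0,2]$, slope $3$ on $[2,4]$, slope $1/2$ on $[4,12]$, and $\psi(12x)=12\psi(x)$ for $x\ge1$. Define $\M$ by $\psi(\log m_p)=\log(p+1)$. The slopes of $\psi^{-1}$ lie in $[1/3,2]$, so $\M$ is strongly regular and $\om_\M(e^x)\asymp e^{\psi(x)}$. Moreover $M_p\le p!$ and $\om(\M)=1/2$.

Take $\M_1=(p!)_p$ and $\M_2=\M$, with sectors $S(0,\ga_j,1)$ such that $1/\ga_1=1-\frac1{20}$ and $1/\ga_2=2-\frac1{20}$. Choose $j=2$ when $x=\log t$ lies in $E=\bigcup_{n\ge0}[12^n,2\cdot12^n]$, and $j=1$ otherwise. Then $\om_{j(t)}(t)\asymp e^x$, and $E\cap[0,x]$ has measure at least $x/12$ for $x\ge2$. So the integral in \eqref{eMain} is at most $C\int_0^\infty e^{x/20-x/12}dx<\infty$. By Theorem~\ref{tMulti}, some series is both $\M_1$-summable (hence Borel summable) and $\M$-summable in direction $0$, with different sums.
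\end{exam}

\section{Kernels and proximate orders}\label{sKer}

A weight sequence is \emph{strongly regular} \cite{Thilliez} if $M_{p+q}\le C^{p+q}M_pM_q$ and $\sum_{q\ge p}((q+1)m_q)^{-1}\le C/m_p$. We use the following standard consequences (see \cite{Thilliez,LMS}): $0<\om(\M)<\infty$, $\om_\M(2t)\asymp\om_\M(t)$, and $2\om_\M(t)\le\om_\M(Ct)$.

A \emph{nonzero proximate order} is a continuous, piecewise $C^1$ function $\rho(t)$ with a finite positive limit at infinity and with $t\rho'(t)\log t\to0$. The sequence $\M$ \emph{admits} it if $\om_\M(t)\asymp t^{\rho(t)}$.

Let $\M$ be strongly regular with $\om:=\om(\M)<2$. The \emph{kernels of $\M$-summability} of \cite[Section 3]{LMS} are pairs $\ke,E$ that have, in particular, these properties:
\begin{enumerate}
\item[(K1)] $\ke$ is holomorphic in $S_\om$ and positive on $(0,\infty)$. For each $\ga<\om$ there are $C,c>0$ with $|\ke(z)|\le C\exp(-\om_\M(c|z|))$ in $S_\ga$.
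\item[(K2)] The moments $\mu_p=\int_0^\infty t^{p-1}\ke(t)\,dt$, $p\ge0$, are finite, and $E(z)=\sum z^p/\mu_p$ is entire with $|E(z)|\le C\exp\om_\M(C|z|)$.
\item[(K3)] Each point of $S(\pi,2-\om)$ has a neighbourhood $U$ with $\int_0^{t_0}\sup_{z\in U}|E(z/t)|\,dt/t<\infty$ for some $t_0>0$.
\end{enumerate}
For $\om\ge2$, kernels are defined through those of $(M_p^{1/s})_p$, with $s>\om/2$.

\begin{theo}\label{tKer}
A strongly regular sequence has kernels of $\M$-summability if and only if it admits a nonzero proximate order.
\end{theo}

\begin{proof}
Sufficiency is proved in \cite{LMS,JKLS}. For necessity we may assume $\om<2$, because the associated function of $(M_p^{1/s})_p$ is $\om_\M(t^s)/s$. We first show that there are $c,C>0$, independent of $\lambda>1$, with
\begin{equation}\label{eTwo}
c\lambda^{1/\om}\le\liminf_{t\to\infty}\frac{\om_\M(\lambda t)}{\om_\M(t)}\le\limsup_{t\to\infty}\frac{\om_\M(\lambda t)}{\om_\M(t)}\le C\lambda^{1/\om}.
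\end{equation}

\emph{Lower bound.} By (K2) and the Cauchy estimates, $\mu_p\ge b^pM_p$ for some $b>0$ and all $p\ge1$. By (K1), $\ke(s)^{1/2}\le C\exp(-\om_\M(cs))\le C\min(1,M_{p+1}(cs)^{-p-1})$. Hence
\begin{equation}\label{eMom}
c\mu_p\le\int_0^\infty s^{p-1}\ke(s)^{1/2}ds\le C^pM_p,\qquad p\ge1 .
\end{equation}
Since $E(t)\ge\sup_pt^p/\mu_p$, it follows that $\log E(t)\asymp\om_\M(t)$. Note also that $E(t)=\max_{|z|=t}|E(z)|$.

By (K3), $E$ is bounded on each ray in $S(\pi,2-\om)$: if $U$ is a neighbourhood of $z_0$, then $|E(Rz_0)|\le\sup_{z\in U}|E(z/t)|$ for all $t$ with $Rt$ close to $1$. Let $\om<\ga<2$. The circular arc of $S(0,\ga,\lambda t)$ has harmonic measure $\frac4\pi\arctan\lambda^{-1/\ga}$ at the point $t$. The two-constants theorem gives
$$
\log E(t)\le C_\ga+\tfrac4\pi\lambda^{-1/\ga}\log E(\lambda t)
$$
for large $t$. Letting $t\to\infty$ and then $\ga\to\om$, we obtain the lower bound in \eqref{eTwo}.

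\emph{Upper bound.} Put $\ke^*(t)=\sup_{s\ge t}\ke(s)$, and let $\ga<\om$. In $S_\ga\setminus[\lambda t,\infty)$, the slit has harmonic measure at least $\frac2\pi\arcsin\lambda^{-1/\ga}$ at every point of $[t,\lambda t)$. By (K1), $\ke$ is bounded in $S_\ga$, and $\log\ke\le C-c\,\om_\M(\lambda t)$ on the slit. Thus
\begin{equation}\label{eUp}
\log\ke^*(t)\le C_\ga-c\,\lambda^{-1/\ga}\om_\M(\lambda t),
\end{equation}
with $c$ independent of $\ga$ and $\lambda$.

For large $t$, let $p$ be the least integer with $bM_p^{1/p}\ge2t$. Then $p-1\le\om_\M(6t/b)$, so $p\le C\om_\M(t)$. Also $\int_0^ts^{p-1}\ke(s)\,ds\le\mu_0t^p\le\mu_02^{-p}\mu_p\le\mu_p/2$. With \eqref{eMom} we get
$$
\tfrac12b^pM_p\le\int_t^\infty s^{p-1}\ke(s)\,ds\le\ke^*(t)^{1/2}C^pM_p .
$$
So $\log\ke^*(t)\ge-C\om_\M(t)$. Comparing with \eqref{eUp}, and letting $t\to\infty$ and then $\ga\to\om$, we complete the proof of \eqref{eTwo}.

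\emph{The proximate order.} Put $\phi(x)=\log\om_\M(e^x)-x/\om$. By \eqref{eTwo}, there are a constant $C$ and an integer-valued function $n(x)\to\infty$ such that $|\phi(x+h)-\phi(x)|\le C$ for $h=1,\dots,n(x)$ and large $x$. As $\om_\M$ is monotone, this holds for all real $h\in[0,n(x)]$ with a larger $C$. Starting from a large $x_0$, put $x_{j+1}=x_j+n(x_j)$, and let $\psi$ interpolate $\phi$ linearly at these points. Then $\phi-\psi$ is bounded and $\psi'\to0$. Define
$$
\rho(t)=\frac1\om+\frac{\psi(\log t)}{\log t}.
$$
Then $\rho(t)\to1/\om$, and $t\rho'(t)\log t=\psi'(x)-\psi(x)/x\to0$, where $x=\log t$. So $\rho$ is a nonzero proximate order, and $\om_\M(t)\asymp t^{\rho(t)}$.
\end{proof}

\end{document}
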